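# Estimating the Oracle Shrinker under Arbitrary Heteroskedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singular value shrinkage denoises a matrix $Y=S+N$ by keeping its singular vectors $u_k,v_k$ and changing its singular values. The best new values are the unobserved numbers $u_k^\top Sv_k$, which we call the oracle coefficients. Existing estimators of them require noise of a special structure. We estimate them for independent noise with an arbitrary, unknown variance profile and a delocalized signal. The guarantee holds for all components at once, including those inside the spectrum of the noise, and it needs no condition on signal strengths or spectral gaps. The estimator builds on the bootstrap fixed point that Lederer and Vogt introduced for the lasso. We use it to match the best shrinkage and the best truncation of the singular value decomposition.

## 1 Introduction

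Consider the model $Y=S+N$ with data matrix $Y\in\mathbb R^{n\times p}$, signal $S$ of approximately low rank, and centered noise $N$. Let $Y=\sum_k y_ku_kv_k^\top$ be the singular value decomposition. A popular way to estimate $S$ is to replace the $y_k$ by other numbers $c_k$. The resulting loss is

$$\Big\|\sum_k c_ku_kv_k^\top-S\Big\|_F^2=\mathcal L^*+\sum_k(c_k-c_k^*)^2,\qquad c_k^*=u_k^\top Sv_k, \tag{1.1}$$

where $\mathcal L^*$ does not depend on the $c_k$. We call $c_k^*$ the *oracle coefficients* and $\mathcal L^*$ the oracle loss. The basic question about shrinkage is whether the oracle loss can be attained from the data.

For white noise, the leading coefficients are asymptotically explicit functions of $y_k$ (Shabalin and Nobel, 2013; Gavish and Donoho, 2017). For invariant or separable noise, they can be estimated from the spectrum of $Y$ (Nadakuditi, 2014; Su and Wu, 2022). Counts, networks and matrices with missing entries are different: each entry has its own unknown variance. To our knowledge, the question has been open in this setting.

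A simple example shows the difficulty. Let $Y$ be block diagonal with two square blocks, each carrying white noise, with noise norms $\lambda_1<\lambda_2$. A spike in block $j$ that produces the singular value $y>\lambda_j$ has oracle coefficient close to $(y^2-\lambda_j^2)^{1/2}$. Thus the same singular value can call for different coefficients. Moreover, a spike in the first block can land anywhere in $(\lambda_1,\lambda_2)$, surrounded by pure noise components of the second block. Under a general variance profile, such components mix.

A solution must therefore use the singular vectors and the variances of the noise. To learn about the variances, one has to remove strong signal components, and to recognize these, one has to know the size of the noise. Lederer and Vogt (2020) resolved a circle of this kind for the lasso. They bootstrap the residuals at every regularization level and take the largest level that reproduces itself as a bootstrap quantile. We apply their idea to the singular value decomposition and combine it with a new identity for the oracle coefficients. This gives estimators $\hat c_k$ with

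$$\max_k|\hat c_k-c_k^*|=o(\|N\|), \tag{1.2}$$

where the maximum runs over *all* components. Two statistical results follow.

(i) *Shrinkage.* A thresholded version of the $\hat c_k$ has loss at most $\mathcal L^*+o(r\|N\|^2)$ for signals of rank $r$. The signal strengths are arbitrary, and $r$ may grow almost linearly in $\min(n,p)$.

(ii) *Truncation.* A data-driven subset of the terms $y_ku_kv_k^\top$ performs as well as the best subset, up to the same remainder. This extends the optimal hard thresholding of Gavish and Donoho (2014) and Donoho, Gavish and Romanov (2023) to general variance profiles.

Section 2 states our conditions, Section 3 develops the estimator, and Section 4 treats (i) and (ii). The proofs are in the Appendix. The results are theoretical, and we report no simulations.

## 2 Model setting

We work with symmetric $d\times d$ matrices

$$Y=S+N=\sum_{k=1}^d y_k\psi_k\psi_k^\top,\qquad c_k^*=\psi_k^\top S\psi_k,$$

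where the $\psi_k$ are orthonormal eigenvectors. A rectangular matrix $M$ is represented by $\left(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\right)$, with $d=n+p$. The singular triple $(y_k,u_k,v_k)$ then gives the eigenvector $\psi_k=(u_k,v_k)/\sqrt2$, and the two definitions of $c_k^*$ agree.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{2,\infty}$ for the largest Euclidean row norm. Our estimator has a resolution $h\in(0,1)$. The conditions are the following.

**(C1)** The noise has zero diagonal. Its entries above the diagonal are independent and centered, with variances $\sigma_{ij}^2$ and $|N_{ij}|\le b$. We put $V=(\sigma_{ij}^2)$ and $\sigma^2=\max_i\sum_j\sigma_{ij}^2>0$.

**(C2)** The signal is deterministic, with coherence $\delta=\|S(S^2+\sigma^2I)^{-1/2}\|_{2,\infty}$.

**(C3)** It holds that $\kappa:=(b\log^2d/\sigma)^{1/3}+\delta\sqrt{\log d}\le h^{25}$.

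Condition (C1) places no structure on $V$. Variances may vanish, and single rows or blocks may be much noisier than the rest. The entries need not be symmetrically distributed, and boundedness is relaxed in Remark 3.1.

In (C2), $\delta^2$ is at most the largest leverage score of $S$, whatever the size of its singular values. For a rank-$r$ matrix with the usual incoherence constant $\mu_0$, this gives $\delta^2\le\mu_0r/\min(n,p)$. Exact low rank is not required.

Condition (C3) can be met with some $h\to0$ whenever $\kappa\to0$. This covers ranks $r=o(\min(n,p)/(\mu_0\log d))$ and noise from sparse networks whose largest expected degree is of larger order than $\log^4d$. If $\kappa$ decays like any power of $d$, the universal choice $h=1/\log d$ works. We have not optimized the exponent 25.

## 3 Estimating the oracle coefficients

### 3.1 Definition of the estimator

Let $W$ be a symmetric matrix with nonnegative entries, and write $W[u]$ for its product with a vector $u$. For $\operatorname{Im}z>0$, the Dyson equation

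$$1/m_i=z-W[m]_i,\qquad \operatorname{Im}m_i<0\qquad(1\le i\le d) \tag{3.1}$$

has a unique solution $m=m(z,W)$. Moreover, $m_i=\int(z-t)^{-1}\nu_i(dt)$ for a probability measure $\nu_i$ on $\{t:t^2\le4\max_l\sum_jW_{lj}\}$ (Ajanki, Erdős and Krüger, 2019, Theorem 2.1). We define

$$w_i=\frac{\operatorname{Re}m_i}{1+h^{-4}(\operatorname{Im}m_i/|m_i|)^2},\qquad Z_i(z,W)=\frac{w_i}{|m_i|^2}-W[w]_i. \tag{3.2}$$

Let $e$ be a symmetric matrix of independent random signs, independent of the data, and let $\circ$ denote the entrywise product. Fix $\alpha\in(1/d,1-1/d)$, for example $\alpha=1/2$.

*Step 1.* For $\tau>0$, form the residual $R_\tau=\sum_{|y_k|\le2\tau}y_k\psi_k\psi_k^\top$. Let $\hat q_\alpha(\tau)$ be the $(1-\alpha)$-quantile of $\|e\circ R_\tau\|$ given $Y$. Set

$$\hat\tau=\inf\{\tau>0:\hat q_\alpha(\tau')\le\tau'\text{ for all }\tau'\ge\tau\}. \tag{3.3}$$

*Step 2.* Let $\hat V=R_{\hat\tau}\circ R_{\hat\tau}$, which is the variance profile of the bootstrap matrix at the fixed point.

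*Step 3.* For each $k$, set

$$\hat c_k=\sum_{i=1}^d\psi_{k,i}^2\,Z_i\big(y_k+\mathrm ih^3\hat\tau,\ \hat V\big). \tag{3.4}$$

In the degenerate case $\hat\tau=0$, put $\hat c_k=y_k$. The estimator is scale equivariant and uses no bound on the rank.

### 3.2 Heuristic idea of the estimator

This subsection is motivation only.

*The fixed point.* Once the cut-off $2\tau$ safely exceeds $\|N\|$, every row of $R_\tau-N$ is short compared with $\tau$. Random signs destroy a matrix with short rows, so $\hat q_\alpha(\tau)=\|N\|+o(\tau)$. The largest fixed point is thus close to $\|N\|$. At this point, $\hat V$ is a poor estimate of $V$ entry by entry, but $\hat V[u]$ is close to $V[u]$ for any fixed vector $u$. This is all that (3.1) and (3.2) require.

*The formula.* Let $(y,\psi)$ be an eigenpair with $y$ away from the noise spectrum, and let $x=S\psi$. Then $\psi=(y-N)^{-1}x$, which suggests $c^*\approx\sum_im_ix_i^2$. Furthermore, $\psi_i/m_i$ behaves like $x_i$ plus a centered error with variance $V[\psi^2]_i$. For any weights $w$, we therefore expect

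$$\sum_iw_ix_i^2\approx\sum_i\psi_i^2\big(w_i/|m_i|^2-V[w]_i\big), \tag{3.5}$$

and the choice $w=m$ recovers $c^*$.

If $y$ lies inside the noise spectrum, (3.5) acquires an error from the coordinates at which $m_i$ is far from real. It turns out that $x$ contributes almost nothing to $\sum_im_ix_i^2$ on these coordinates. The denominator in (3.2) removes them at a negligible cost.

### 3.3 Theoretical analysis of the estimator

The following theorem is our main result.

**Theorem 3.1.** *There are universal constants $c_0,C_0>0$ with the following property. Let (C1)–(C3) hold with $h\le c_0$. Then, on an event $\mathcal A$ with $\mathbb P(\mathcal A)\ge1-C_0/d$,*

$$\big|\hat\tau-\|N\|\big|\le C_0\kappa\|N\|\qquad\text{and}\qquad\max_{1\le k\le d}|\hat c_k-c_k^*|\le C_0h\|N\|.$$

The constants do not depend on the variance profile, and no limiting spectrum is assumed. The bound holds for any choice of eigenvectors when eigenvalues coincide. The main step of the proof is an operator inequality that controls all approximate eigenvectors simultaneously, so no information on eigenvalue spacings is needed.

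**Remark 3.1.** Suppose that the entries are unbounded, with $\mathbb E|N_{ij}|^q\le M^q$ for a fixed $q>4$ and $\sigma^2\ge cM^2d$. Let $h=1/\log d$ and $\delta\le\log^{-26}d$. Then $\max_k|\hat c_k-c_k^*|\le Ch\|N\|$ and $\hat\tau=(1+o(1))\|N\|$ with probability tending to one, and the bounds of Section 4 remain valid. The proof is in the Appendix.

**Remark 3.2.** Some condition on $\delta$ is necessary. Let $Y$ be block diagonal, with one block a row of $p$ random signs and the other a $p\times p$ matrix of random signs. The single row may be regarded as noise or, conditionally on its value, as signal. Its oracle coefficient is $0$ in the first case and $\sqrt p\asymp\|N\|$ in the second. No estimator satisfies (1.2) in both cases. In the second case, $\delta=1/\sqrt2$.

### 3.4 Relationship of the estimator to existing methods

Earlier work follows three lines.

(A) *Shrinkage computed from the spectrum.* OptShrink (Nadakuditi, 2014), ScreeNOT (Donoho, Gavish and Romanov, 2023) and the method of Su and Wu (2022) are closest to our aim. Their theory concerns fixed rank, components above the noise edge, and signals in generic position relative to the noise. Nadakuditi (2013) showed that informative components can also occur in the middle of the spectrum. We allow growing rank, any alignment between a delocalized signal and the variance profile, and components anywhere in the spectrum. On the other hand, these methods permit certain correlations in the noise, which we do not.

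(B) *Modeling the variances.* Bigot, Deledalle and Féral (2017) estimate the risk of shrinkers when the noise belongs to a known exponential family. Bigot and Male (2021) locate outliers by the Dyson equation for a given variance profile. We need neither piece of information.

(C) *Rescaling the data.* Leeb and Romanov (2021), Zhang and Mondelli (2024), Landa and Kluger (2025) and Landa et al. (2026) transform rows and columns before computing singular vectors. This can improve on every shrinker of the raw data, and we make no claim of optimality among all estimators. Our theorem applies after any fixed diagonal rescaling that satisfies (C3), whether or not it equalizes the noise.

Several ingredients come from elsewhere. The rule (3.3) is that of Lederer and Vogt (2020), with the operator norm in place of the lasso's effective noise. Sign flips of a data matrix were studied by Hong, Sheng and Dobriban (2020), and deflation before estimating the noise edge by Dobriban and Owen (2019). Our row-wise bound combines Neumann series (Eldridge, Belkin and Wang, 2018) with leave-one-out arguments (Abbe et al., 2020). The proofs also use the Fock space calculus of Lehner (1999), linearization as in Haagerup and Thorbjørnsen (2005), and the contraction property of (3.1) found by Helton, Rashid Far and Speicher (2007). The new elements are the formula (3.2) and its validity for every eigenvector.

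## 4 Statistical applications

We return to the rectangular notation. For symmetric data, read $u_k=v_k=\psi_k$. Let $s_1\ge s_2\ge\dots$ be the singular values of $S$, and put

$$T=\sum_l\min(s_l,\|N\|)\le\operatorname{rank}(S)\,\|N\|.$$

In this section, $c_0$ is decreased if necessary, and $C$ is universal.

### 4.1 Shrinkage

Small errors in many coefficients could accumulate in (1.1). We therefore use $\tilde c_k=\hat c_k\mathbf 1\{|\hat c_k|>\sqrt h\,\hat\tau\}$ and $\hat S=\sum_k\tilde c_ku_kv_k^\top$.

**Proposition 4.1.** *On the event $\mathcal A$ of Theorem 3.1,*

$$\|\hat S-S\|_F^2\le\min_{c_1,c_2,\dots}\Big\|\sum_kc_ku_kv_k^\top-S\Big\|_F^2+C\sqrt h\,\|N\|\,T.$$

The minimum ranges over all coefficients, which may depend on $S$ and $N$. For rank $r$ and $h\to0$, the remainder is $o(r\|N\|^2)$. In the customary scaling with fixed rank and bounded $\|N\|$, the difference to the oracle loss thus tends to zero.

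### 4.2 Truncation

One may prefer to keep or discard components without altering them. For an index set $J$, write $Y_J=\sum_{k\in J}y_ku_kv_k^\top$. We select $\hat J=\{k:|\tilde c_k-y_k|<|\tilde c_k|\}$.

**Proposition 4.2.** *On the event $\mathcal A$ of Theorem 3.1,*

$$\|Y_{\hat J}-S\|_F^2\le\min_J\|Y_J-S\|_F^2+C\sqrt h\,\|N\|\,T.$$

The competitors include every hard threshold and every truncation rank. They also include sets that skip large noise components and keep smaller informative ones.

## Appendix

### Notation

The constants $c$, $C$ and those implied by $O(\cdot)$ are universal. We assume that $c_0$ is small enough. Vectors such as $m$ and $w$ are identified with diagonal matrices, and operations on them are entrywise. We put

$$\eta=h^3,\qquad Q=(S^2+\sigma^2I)^{1/2},\qquad B=SQ^{-1},$$

so that $S=BQ$, $\|B\|\le1$ and $\|B\|_{2,\infty}=\delta$. Since $\sigma^2\le db^2$, we have $\kappa\ge cd^{-1/6}$. In particular, $d$ is large. The symbol $\mathbb P_e$ denotes probability given the data.

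Let $E_{ij}$ be the matrix units and $A_{ij}=\sigma_{ij}(E_{ij}+E_{ji})$ for $i<j$. Let $\ell_{ij}$ be the creation operators on the full Fock space $\mathcal F$. They satisfy $\ell_{ij}^*\ell_{kl}=\mathbf 1\{(i,j)=(k,l)\}$, and the operators $\ell_{ij}+\ell_{ij}^*$ form a free semicircular family. On $\mathbb C^d\otimes\mathcal F$, define

$$L=\sum_{i<j}A_{ij}\otimes\ell_{ij},\qquad N_f=L+L^*,\qquad Y_f=S+N_f,$$

where a matrix $X$ acts as $X\otimes1$. Then

$$L^*XL=\Phi(X):=\sum_{i<j}A_{ij}XA_{ij}=\mathbb E[NXN].$$

For diagonal $u$, we have $\Phi(u)=V[u]$. In particular, $\|L\|=\sigma$. For $X\succeq0$,

$$(E_{ij}+E_{ji})X(E_{ij}+E_{ji})\preceq2X_{jj}E_{ii}+2X_{ii}E_{jj},$$

and so $\Phi(X)\preceq2V[\operatorname{diag}X]$. Hence every complex diagonal $D$ satisfies

$$\|L^*DB\|^2=\|\Phi(DB^2D^*)\|\le2\sigma^2\delta^2\|D\|^2. \tag{A.1}$$

### Auxiliary results

Let $X=X_0+\sum_lX_l$ be a self-adjoint $d'\times d'$ matrix, with $X_0$ deterministic and $X_l$ independent, centered and of norm at most $b_X$. Put $\sigma_X^2=\|\mathbb E(X-X_0)^2\|$, and let $v_X^2$ be the norm of the covariance matrix of the entries. Let $X_G$ be the Gaussian matrix with the same mean and covariance. Its free model $X_{\rm free}$ arises by replacing the independent standard Gaussians in $X_G$ by free semicircular elements.

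**Lemma A.1.** *For $t\ge0$, let $\varepsilon(t)=v_Xt^{1/2}+b_X^{1/3}\sigma_X^{2/3}t^{2/3}+b_Xt$. Each of the following holds with probability at least $1-2d'e^{-t}$:*

*(a) $\big|\|X\|-\mathbb E\|X_G\|\big|\le C\varepsilon(t)$;*

*(b) $\operatorname{sp}(X)\subset\operatorname{sp}(X_{\rm free})+C\{\varepsilon(t)+(v_X\sigma_X)^{1/2}\log^{3/4}d'\}[-1,1]$.*

Part (a) is Corollary 2.7 of Brailovskaya and van Handel (2024). Part (b) combines their Theorem 2.6 with Theorem 2.10 of Bandeira, Boedihardjo and van Handel (2023).

We apply the lemma to $X=X_0+\mathcal K\otimes N$, where $\mathcal K$ is a symmetric matrix of size at most two. Here $X_{\rm free}=X_0+\mathcal K\otimes N_f$, $\sigma_X\le\|\mathcal K\|\sigma$ and $v_X,b_X\le2\|\mathcal K\|b$. With $t=5\log d$, both errors are at most $C\|\mathcal K\|\kappa\sigma$, and the failure probability is at most $4d^{-4}$.

The next lemma collects standard bounds from Tropp (2012) and Boucheron, Lugosi and Massart (2013, Theorem 6.10).

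**Lemma A.2.** *(a) A fixed symmetric matrix $\Delta$ satisfies $\mathbb P(\|e\circ\Delta\|>t)\le2d\exp(-t^2/(2\|\Delta\|_{2,\infty}^2))$.*

*(b) For $X$ as above, $\mathbb P(\|X-X_0\|>t)\le2d'\exp(-t^2/(2\sigma_X^2+2b_Xt/3))$.*

*(c) If $\xi$ has independent coordinates in $[-b,b]$ and $F$ is convex and $K$-Lipschitz, then $\mathbb P(F(\xi)>\mathbb EF(\xi)+t)\le\exp(-t^2/(8b^2K^2))$.*

### Proof of Theorem 3.1

We first fix the scale. The matrices $N$ and $e\circ N$ have the same Gaussian model, whose expected norm we call $\mu$. By Lemma A.1(a), both norms are within $C\kappa\sigma$ of $\mu$ with probability at least $1-Cd^{-4}$.

Some row of $N$ has a squared norm with mean $\sigma^2$ and variance at most $b^2\sigma^2$. By Chebyshev's inequality, $\|N\|\ge0.98\sigma$ with probability at least $1/2$. It follows that $\mu\ge0.96\sigma$. By equivariance, **we assume from now on that $\mu=1$.** Then $\sigma\le1.05$ and $b\le C\kappa^3/\log^2d$. We work on the event

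$$\big|\|N\|-1\big|\le C\kappa,\qquad\mathbb P_e\big(\big|\|e\circ N\|-1\big|>C\kappa\big)\le1/(2d), \tag{A.2}$$

which has probability at least $1-Cd^{-3}$ by Markov's inequality. On this event, $\|N\|\le1.05$.

The argument has four steps. We analyze the fixed point, prove the identity for the oracle coefficients in the free model, transfer it to $Y$, and replace $V$ by $\hat V$.

**Proposition A.1.** *With probability at least $1-C/d$, we have $|\hat\tau-1|\le C\kappa$ and $\|R_{\hat\tau}-N\|_{2,\infty}\le C\kappa$.*

*Proof.* Put $a_k=\|N^kB\|_{2,\infty}$ and $\Gamma=\sum_{k\ge0}1.9^{-k}a_k$, which is finite on (A.2). We first show that

$$\Gamma\le C(\delta+b\sqrt{\log d})\le C\kappa/\sqrt{\log d}. \tag{A.3}$$

Let $\xi_i$ be the $i$-th column of $N$, and let $N_i$ be $N$ with row and column $i$ set to zero. Let $\omega_{i,0}$ be the $i$-th unit vector and $\omega_{i,l}=N_i^{l-1}\xi_i$ for $l\ge1$. Splitting each walk that starts at $i$ at its last visit to $i$ gives

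$$(N^k)_{i\cdot}=\sum_{j=0}^k(N^j)_{ii}\,\omega_{i,k-j}^\top. \tag{A.4}$$

Condition on $N_i$. For $l\ge1$, the norm $\|\omega_{i,l}^\top B\|$ is a convex function of $\xi_i$ with Lipschitz constant $\|N_i\|^{l-1}\le\|N\|^{l-1}$. Its conditional mean is at most

$$\Big(\sum_j\sigma_{ij}^2\|(N_i^{l-1}B)_{j\cdot}\|^2\Big)^{1/2}\le\sigma a_{l-1}+b\|N^{l-1}-N_i^{l-1}\|_F\le\sigma a_{l-1}+\sqrt2\,bl\|N\|^{l-1}.$$

The last step uses a telescoping sum and $\|N-N_i\|_F\le\sqrt2\|N\|$. Apply Lemma A.2(c) with failure probability $d^{-3l}$. With probability at least $1-2d^{-2}$, we obtain for all $i$ and $l\ge1$

$$\|\omega_{i,l}^\top B\|\le\sigma a_{l-1}+Cbl\sqrt{\log d}\,\|N\|^{l-1}.$$

Insert this into (A.4), multiply by $1.9^{-k}$ and sum over $k$. Since $N_{ii}=0$ and $\max(\sigma,\|N\|)/1.9\le5/9$, we find

$$\Gamma\le\Big(1+\sum_{j\ge2}(5/9)^j\Big)\Big(\delta+\tfrac59\Gamma+Cb\sqrt{\log d}\Big).$$

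The first factor equals $61/36$, and $\frac{61}{36}\cdot\frac59<1$. This proves (A.3).

Now let $\lambda=2\tau\ge1.9$. Let $P$ be the spectral projector of $Y$ for $\{|y|>\lambda\}$, and let $Y^-=\sum_{|y_k|>\lambda}y_k^{-1}\psi_k\psi_k^\top$. Iterating $P=SY^-+NPY^-$ yields $P=\sum_{k\ge0}N^kS(Y^-)^{k+1}$. Therefore,

$$R_\tau-N=S(I-P)-NP=BQ(I-P)-\sum_{k\ge1}N^kB\,(QY^-)(Y^-)^{k-1}.$$

From $S=Y-N$, we get $\|S(I-P)\|\le2\lambda$ and $\|SY^-\|\le2$. As $\|Qx\|^2=\|Sx\|^2+\sigma^2\|x\|^2$, it follows that $\|Q(I-P)\|\le3\lambda$ and $\|QY^-\|\le3$. Consequently,

$$\|R_\tau-N\|_{2,\infty}\le6\tau\Gamma\qquad\text{for all }\tau\ge0.95. \tag{A.5}$$

By (A.3), (A.5) and Lemma A.2(a), $\mathbb P_e(\|e\circ(R_\tau-N)\|>C\kappa\tau)\le1/(2d)$. Together with (A.2), this gives

$$|\hat q_\alpha(\tau)-1|\le C_1\kappa(1+\tau)\qquad\text{for all }\tau\ge0.95.$$

Thus $\hat q_\alpha(\tau)\le\tau$ for all $\tau\ge1+3C_1\kappa$, whereas $\hat q_\alpha(\tau)>\tau$ at $\tau=1-3C_1\kappa$. Hence $|\hat\tau-1|\le3C_1\kappa$, and (A.5) applies at $\hat\tau$. ∎

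For the next two propositions, let $|y|\le2/h$ and $z=y+\mathrm i\eta$. Write $m,w,Z$ for the quantities in (3.1) and (3.2) at $(z,V)$. Put $f=-\operatorname{Im}m$ and $g=\operatorname{Im}(1/m)$. The Dyson equation gives

$$f=|m|^2g,\qquad g=\eta+V[f],\qquad|m|\le h^{-3},\qquad\eta\le g\le|1/m|\le Ch^{-3}. \tag{A.6}$$

We have $w=\operatorname{Re}m/(1+t^2)$ with $t=g|m|/h^2$. The inequalities $t/(1+t^2)\le1/2$ and $t^2/(1+t^2)\le\min(1,t/2)$ imply

$$|w-\operatorname{Re}m|\le f/h^2,\qquad g|w|\le h^2,\qquad g^2|w|\le h^4/|m|\le Ch. \tag{A.7}$$

**Proposition A.2.** *If $\psi\in\mathbb C^d\otimes\mathcal F$ is a unit vector with $\|(Y_f-y)\psi\|\le\eta$, then $|\langle\psi,(S-Z)\psi\rangle|\le Ch$.*

*Proof.* Since $L^*mL=V[m]$, the Dyson equation yields the factorization

$$z-N_f=(1-L^*m)(m^{-1}-L). \tag{A.8}$$

Let $U=\bar mL$. By (A.6), $U^*gU=V[f]=g-\eta$. Thus $g^{1/2}Ug^{-1/2}$ is a strict contraction, and $1-U$ is invertible. If $u-Uu=\zeta$, then

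$$\eta\|u\|^2=\langle u,gu\rangle-\langle u-\zeta,g(u-\zeta)\rangle\le2\|u\|\,\|g\zeta\|.$$

Hence $\|(1-U)^{-1}g^{-1}\|\le2/\eta$. Taking adjoints, we obtain

$$\|g^{-1}(1-L^*m)^{-1}\|\le2/\eta,\qquad\|(1-L^*m)^{-1}\|\le Ch^{-6}. \tag{A.9}$$

Put $x=S\psi$. Then $\|x\|\le|y|+2\sigma+\eta\le C/h$, and so $\|Q\psi\|\le C/h$. Since $x=BQ\psi$, (A.1) and (C3) give

$$\|L^*Dx\|\le C\delta h^{-4}\le Ch^{21}\qquad\text{for }D\in\{m,\bar m,w\}. \tag{A.10}$$

The vector $\epsilon=(z-N_f)\psi-x$ has norm at most $2\eta$.

We first compute $\langle\psi,Z\psi\rangle$. Define $\rho$ by $m^{-1}\psi=L\psi+x+\rho$. By (A.8), $(1-L^*m)\rho=\epsilon+L^*mx$, which has norm at most $3\eta$. By (A.9), $\|g^{-1}\rho\|\le6$. Expanding $\langle m^{-1}\psi,wm^{-1}\psi\rangle$ and using $L^*wL=V[w]$ gives

$$\langle\psi,Z\psi\rangle=\langle x,wx\rangle+2\operatorname{Re}\langle\psi,L^*wx\rangle+2\operatorname{Re}\langle L\psi+x,w\rho\rangle+\langle\rho,w\rho\rangle.$$

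By (A.10) and (A.7), the last three terms are $O(h^{21})$, $O(h^{-1}h^2)$ and $O(h)$, respectively. Therefore,

$$\langle\psi,Z\psi\rangle=\langle x,wx\rangle+O(h). \tag{A.11}$$

We next compute $\langle\psi,S\psi\rangle=\langle x,\psi\rangle$. Let $G=(z-N_f)^{-1}$ and $\chi=Gx=\psi-G\epsilon$. Then $\|\chi\|\le3$. As $G$ is normal, we also have $\|G^*x\|\le3$, and thus

$$|\langle x,\psi\rangle-\langle x,\chi\rangle|=|\langle G^*x,\epsilon\rangle|\le6\eta.$$

By (A.8), $(m^{-1}-L)\chi=x+\rho'$ with $\rho'=(1-L^*m)^{-1}L^*mx$. The bounds (A.9) and (A.10) give $\|\rho'\|\le Ch^{15}$. Hence

$$\langle x,\chi\rangle=\langle x,mx\rangle+\langle L^*\bar mx,\chi\rangle+\langle x,m\rho'\rangle=\langle x,mx\rangle+O(h^{11}).$$

We conclude that $\langle x,mx\rangle=\langle\psi,S\psi\rangle+O(h^3)$. Since $\langle\psi,S\psi\rangle$ is real, the imaginary part of this identity gives $\langle x,fx\rangle\le Ch^3$. Its real part and the first bound in (A.7) then give

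$$\langle x,wx\rangle=\langle\psi,S\psi\rangle+O(h^3)+O(\langle x,fx\rangle/h^2)=\langle\psi,S\psi\rangle+O(h).$$

The claim follows from (A.11). ∎

Let $\mathcal G=\kappa\mathbb Z\cap[-2/h,2/h]$.

**Proposition A.3.** *With probability at least $1-C/d$, we have $|c_k^*-\psi_k^\top Z(y+\mathrm i\eta,V)\psi_k|\le Ch$ for all $y\in\mathcal G$ and all $k$ with $|y_k-y|\le\kappa$.*

*Proof.* Fix $y\in\mathcal G$. Put $E=y-N-Z$ and $E_f=y-N_f-Z$. By (A.6), both have norm at most $\beta=C_2h^{-3}$ on the event (A.2). Let $K=\sqrt\beta/\eta\le Ch^{-9/2}$, $F=K(Y-y)$ and $F_f=K(Y_f-y)$.

Take a unit vector $\psi$. If $\|(Y_f-y)\psi\|\le\eta$, then $|\langle\psi,E_f\psi\rangle|\le C_3h$ by Proposition A.2, because $E_f=S-Z-(Y_f-y)$. Otherwise, $\|F_f\psi\|^2\ge\beta$. Thus, for either sign,

$$\pm E_f+C_3h+F_f^2\succeq0. \tag{A.12}$$

For $s\in[0,\beta]$, define

$$P_s=\pm E+(C_3+1)h+s,\qquad X_s=\begin{pmatrix}P_s&F\\F&-I\end{pmatrix},$$

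and let $P_{s,f}$ and $X_{s,f}$ be their free versions. We claim that

$$\operatorname{dist}(0,\operatorname{sp}X_{s,f})\ge ch^4. \tag{A.13}$$

Suppose that a unit vector $(a,a')$ satisfies $\|X_{s,f}(a,a')\|\le\gamma\le1$. The second block gives $\|F_fa-a'\|\le\gamma$. Pairing the first block with $a$, we get

$$\langle a,P_{s,f}a\rangle+\|a'\|^2=O(\gamma),\qquad\langle a,(P_{s,f}+F_f^2)a\rangle=O(\gamma).$$

By (A.12), the second relation implies $\|a\|^2\le C\gamma/h$. The first then implies $\|a'\|^2\le C\beta\gamma/h$. Hence $\gamma\ge ch/\beta$, which proves (A.13).

The matrix $X_s$ has the form $X_0+\mathcal K\otimes N$ with $\mathcal K=\left(\begin{smallmatrix}\mp1&K\\K&0\end{smallmatrix}\right)$. Apply Lemma A.1(b) for both signs, all $y\in\mathcal G$ and all $s\in\kappa\mathbb Z\cap[0,\beta]$. There are at most $C\kappa^{-3}\le Cd^{1/2}$ such matrices. With probability at least $1-C/d$, all of them satisfy

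$$\operatorname{dist}(0,\operatorname{sp}X_s)\ge ch^4-CK\kappa>\kappa.$$

Since $s\mapsto X_s$ is 1-Lipschitz, $X_s$ is invertible for every $s\in[0,\beta]$. So is its Schur complement $P_0+F^2+s$. As $P_0+F^2\succeq-\beta$, it follows that $P_0+F^2\succ0$.

Evaluating this inequality at $\psi_k$ for both signs gives $|\psi_k^\top E\psi_k|\le(C_3+1)h+K^2\kappa^2\le Ch$. Finally, $c_k^*=\psi_k^\top(E+Z)\psi_k+y_k-y$. ∎

**Proposition A.4.** *With probability at least $1-C/d$, for all $y\in\mathcal G$ and all $y'$ with $|y'-y|\le\kappa$,*

$$\|Z(y'+\mathrm i\eta\hat\tau,\hat V)-Z(y+\mathrm i\eta,V)\|_\infty\le Ch.$$

*Proof.* Put $z=y+\mathrm i\eta$ and $\hat z=y'+\mathrm i\eta\hat\tau$. Hats mark quantities computed at $(\hat z,\hat V)$. The vectors $m$ and $w$ are deterministic. Bernstein's inequality and a union bound over $\mathcal G$ and $i$ show that, with probability at least $1-C/d$,

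$$\Big|\sum_j(N_{ij}^2-\sigma_{ij}^2)u_j\Big|\le C(b\sqrt{\log d}+b^2\log d)\|u\|_\infty\qquad\text{for }u\in\{m,w\}.$$

By Proposition A.1, $\sum_j|\hat V_{ij}-N_{ij}^2|\le C\kappa$. Hence the row sums of $\hat V$ are at most 4, and

$$\|(\hat V-V)[u]\|_\infty\le C\kappa h^{-3}\le Ch^{22}\qquad\text{for }u\in\{m,w\}. \tag{A.14}$$

It follows that $1/m=\hat z-\hat V[m]+\epsilon$ with $\|\epsilon\|_\infty\le Ch^{22}$. Taking imaginary parts, and using $g,\hat g\le C/\eta$, we find

$$\hat V[f]\le g-\eta/2\le(1-c\eta^2)g,\qquad\hat V[\hat f]\le\hat g-\eta/2\le(1-c\eta^2)\hat g.$$

Subtracting the two equations gives $m-\hat m=m\hat m(\hat V[m-\hat m]-\epsilon)$. Let $\Theta=\max_i|m_i-\hat m_i|/(f_i\hat f_i)^{1/2}$. Since $|m\hat m|/(f\hat f)^{1/2}=(g\hat g)^{-1/2}$, the Cauchy–Schwarz inequality yields

$$\Theta\le(1-c\eta^2)\Theta+C\|\epsilon\|_\infty/\eta.$$

As $f,\hat f\le C/\eta$, we obtain $\|m-\hat m\|_\infty\le C\eta^{-4}\|\epsilon\|_\infty\le Ch^{10}$.

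The segment from $m_i$ to $\hat m_i$ therefore stays at distance at least $ch^3$ from zero. There, the maps $m_i\mapsto w_i$ and $m_i\mapsto w_i/|m_i|^2$ have gradients bounded by $Ch^{-2}$ and $Ch^{-8}$. Together with (A.14), this proves the claim. ∎

We now finish the proof of the theorem. The bound on $\hat\tau$ follows from (A.2) and Proposition A.1. For $|y_k|\le1/h$, Propositions A.3 and A.4 give $|\hat c_k-c_k^*|\le Ch$.

It remains to treat $|y_k|>1/h$. The matrix $BNB$ has variance parameter at most $\|\Phi(B^2)\|\le2\sigma^2\delta^2$, and its summands have norm at most $b$. By Lemma A.2(b), $\|BNB\|\le C\kappa$ with probability at least $1-1/d$. Since $\psi_k=(BQ\psi_k+N\psi_k)/y_k$ and $\|Q\psi_k\|\le3|y_k|$,

$$|y_k-c_k^*|=|\psi_k^\top N\psi_k|\le9\|BNB\|+C/|y_k|\le Ch.$$

The measures $\nu_i$ for $\hat V$ are supported in $[-4,4]$. Hence $|\hat m_i|\le2/|y_k|$ and $\hat f_i\le C\eta/y_k^2$, so that $\hat g_i\le C\eta$. The denominator in (3.2) is thus $1+O(h^2/y_k^2)$. Moreover, $\operatorname{Re}(1/\hat m_i)=y_k+O(1/|y_k|)$ and $\hat V[\hat w]_i=O(1/|y_k|)$. It follows that $\hat c_k=y_k+O(h)$.

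Let $\mathcal A$ be the intersection of all the events used above. As $\|N\|\ge1/2$ on $\mathcal A$, the theorem follows. ∎

### Proof of Proposition 4.1

Put $\theta=\sqrt h\,\hat\tau$. For small $c_0$, Theorem 3.1 gives $\theta\le\|N\|$ and $|\hat c_k-c_k^*|\le\theta/2$. If $|\hat c_k|>\theta$, then $|c_k^*|>\theta/2$. Otherwise, $|c_k^*|\le3\theta/2$. In both cases,

$$|\tilde c_k-c_k^*|\le\tfrac32\min(|c_k^*|,\theta). \tag{A.15}$$

Let $I=\{k:|y_k|\le5\|N\|\}$. By Weyl's inequality, at most $\#\{l:s_l>\|N\|\}\le T/\|N\|$ indices lie outside $I$. The matrix $(u_k^\top Sv_l)_{k,l\in I}$ has norm at most $6\|N\|$, and its $l$-th singular value is at most $s_l$. The absolute sum of its diagonal is bounded by its nuclear norm, so

$$\sum_{k\in I}|c_k^*|\le6T. \tag{A.16}$$

Therefore, $\sum_k(\tilde c_k-c_k^*)^2\le\frac94(\theta^2T/\|N\|+6\theta T)\le16\theta T$. The claim follows from (1.1). ∎

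### Proof of Proposition 4.2

By (1.1), an optimal set is $J^*=\{k:|c_k^*-y_k|<|c_k^*|\}$. The excess loss of $\hat J$ is the sum of $2|y_k|\,|c_k^*-y_k/2|$ over the symmetric difference of $\hat J$ and $J^*$.

For such $k$, the number $y_k/2$ lies between $\tilde c_k$ and $c_k^*$. By (A.15), $|c_k^*-y_k/2|\le3\theta/2$ and $|y_k|\le5|c_k^*|$. Since $|c_k^*-y_k|\le\|N\|$, we also have $|y_k|\le2\|N\|+3\theta$, so $k\in I$. By (A.16), the excess loss is at most $15\theta\sum_{k\in I}|c_k^*|\le90\theta T$. ∎

### Proof of Remark 3.1

Here the constants may depend on $q$ and on the constant $c$ in the remark. Fix $\gamma\in(2/q,1/2)$, and set to zero all entries of $N$ that exceed $Md^\gamma$ in absolute value. With probability at least $1-d^{2-\gamma q}$, no entry is changed.

Write the truncated matrix as $N'+E$, where $E$ is its mean. The entries of $E$ are at most $Md^{-\gamma(q-1)}$, so $\|E\|\le C\sigma/d$. The matrix $N'$ satisfies (C1) with $b=2Md^\gamma$ and $\sigma'=(1+o(1))\sigma$.

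The squared norm of row $i$ of $B$ equals

$$\min_x\{\|S(\mathbf 1_i-x)\|^2/\sigma^2+\|x\|^2\},$$

where $\mathbf 1_i$ is the $i$-th unit vector, and the minimizer has $\|\mathbf 1_i-x\|\le1$. Hence $S+E$ has coherence at most $C(\delta+1/d)$. For large $d$, Theorem 3.1 therefore applies to $Y=(S+E)+N'$. Passing back to $S$ and $N$ changes each oracle coefficient and the noise norm by at most $\|E\|$. The proofs of Propositions 4.1 and 4.2 use only the resulting bounds. ∎
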